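\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newenvironment{prf}[1][Proof]{\begin{proof}[{\bf #1}]}{\end{proof}}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\def\git{/\!\!/}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}\def\TT{\mathbb T}\def\RR{\mathbb R}
\def\ccC{\mathcal C}\def\ccE{\mathcal E}\def\ccG{\mathcal G}
\def\ccH{\mathcal H}\def\ccJ{\mathcal J}\def\ccN{\mathcal N}
\def\ccO{\mathcal O}\def\ccR{\mathcal R}\def\ccT{\mathcal T}
\def\ccX{\mathcal X}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Spec}{Spec}
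\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title{Phylogenetic toric varieties on graphs\\ are unobstructed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that the phylogenetic toric model of every connected trivalent graph has unobstructed deformations. The models of graphs with first Betti number $g$ and $n$ leaves are smooth points of one irreducible component of the Hilbert scheme, both in Buczy\'nska's variety $\PP_{g,n}$ and in a projective space. We identify the latter component for every $g$ and $n$.
\end{abstract}
{\footnotesize
\noindent\textit{2020 Mathematics Subject Classification.} Primary: 14M25; Secondary: 14D15, 14C05, 14H60.\\
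\noindent\textit{Keywords:} binary symmetric model, Hilbert scheme, versal deformation, conformal blocks.}

\tableofcontents

\section{Introduction and background}

Buczy\'nska \cite{Bu} extended the binary symmetric model of a phylogenetic tree to a projective toric variety $X(\ccG)$ attached to any trivalent graph $\ccG$. Her main theorem says that the models of connected graphs with first Betti number $g$ and $n$ leaves are deformation equivalent in a toric variety $\PP_{g,n}$. In other words, they lie on one connected component of its Hilbert scheme. We determine the local structure of the Hilbert scheme at these points, and we find the varieties to which the models deform.

We work over $\CC$. All graphs are connected, trivalent and have an inner vertex. Loops and multiple edges are allowed. The pair $(g,n)$ is the \textbf{type} of the graph. The seven types with $g+n\le3$ or $(g,n)=(0,4)$ are \textbf{small}, and all others are \textbf{large}.

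\begin{thmA}
For every type $(g,n)$, the models of all graphs of this type are smooth points of $\Hilb(\PP_{g,n})$, and they lie on one irreducible component.
\end{thmA}

In positive genus the ambient space $\PP_{g,n}$ does not in general see all deformations of a model (Remark~\ref{missed}). To describe all of them, write $V_{C,\vec p}(\vec\lambda,d)$ for the space of $\mathfrak{sl}_2$ conformal blocks of level $d$ and weights $\vec\lambda$ on a pointed curve, and put
\[
Y(C,\vec p)=\Proj\bigoplus_{d,\vec\lambda}V_{C,\vec p}(\vec\lambda,d),\qquad
Y^+(C,p_1,p_2)=\Proj\bigoplus_{k}V_{C,p_1,p_2}\bigl((k,k),2k\bigr).
\]
With no marked points, $Y(C)$ is the moduli space of semistable rank two bundles with trivial determinant \cite{BL}. The variety $Y^+$ is a moduli space of parabolic bundles \cite{Pa}.

\begin{thmB}
The model of every graph has unobstructed deformations. Embed the models of type $(g,n)$ in $\PP^r$ by $\ccO(m)$, with $m$ sufficiently divisible. Then they are smooth points of one irreducible component of $\Hilb(\PP^r)$. This component has dimension $r^2+2r+\delta_{g,n}$ and the following generic member.
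\[
\begin{array}{|l|l|c|}\hline
\text{type}&\text{generic member}&\delta_{g,n}\\\hline
\text{large, }n\ne1&Y(C,\vec p)\text{ for the generic $n$-pointed curve of genus }g&3g-3\\
\text{large, }n=1&Y^+(C,p_1,p_2)\text{ for the generic $2$-pointed curve of genus }g&3g-1\\\hline
(3,0)&\text{a quartic in }\PP^7&266\\
(2,1)&\text{a divisor of bidegree $(2,2)$ in }\PP^3\times\PP^3&69\\
(1,2)&\text{a quartic in }\PP(1^4,2^2)&18\\
(0,4)&\text{an intersection of two quadrics in }\PP^7&5\\
(1,1)&\text{a quadric surface}&-6\\
(0,3),\ (2,0)&\PP^3&-15\\\hline
\end{array}
\]
\end{thmB}

The rest of this section reviews earlier work and collects the tools. In Section~\ref{sec_models} we bound the space of first order deformations of each model. In Section~\ref{sec_families} we construct a family with two parameters for every inner edge, and show that it attains the bound for suitable graphs. Section~\ref{sec_hilb} combines these two results and proves both theorems.

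\subsection{Deformations of graph models in the literature.}

Deformation equivalence was proved for trees by Buczy\'nska and Wi\'sniewski \cite{BW}, and for graphs in \cite{Bu}. Sturmfels and Xu \cite{SX} placed all tree models with $n$ leaves in one irreducible family. Manon \cite{Ma} did so in every genus, by degenerating the algebra of conformal blocks to the coordinate ring of $X(\ccG)$. His theorem is the closest earlier result. It does not say whether this family fills a component of the Hilbert scheme, whether other components pass through a model, or whether the Hilbert scheme is reduced there. Theorem B answers these questions. For large types Manon's family fills the component exactly when $n\neq1$; when $n=1$ the component is described by curves with two marked points.

Gorenstein toric Fano varieties can have reducible deformation spaces \cite{KP}, so unobstructedness is not automatic. For the smooth moduli spaces of bundles of coprime rank and degree, Narasimhan and Ramanan \cite{NR75} showed that all small deformations come from the curve. Theorem B is an analogue at the toric limits of the singular moduli spaces. The polytopes we use, and singularities of their toric varieties, have been studied by Liu and Osserman \cite{LO} and by Belmans, Galkin and Mukhopadhyay \cite{BGM1,BGM2}.

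Proposition~\ref{toric} is a projective variant of the computations of Altmann \cite{Al} and Altmann--van Straten \cite{AvS}. The family of Section~\ref{sec_families} combines the sewing construction of \cite{TUY} with the Rees construction for Manon's filtration. The use of one parameter for each simple root is modelled on Vinberg's monoid and its loop group version \cite{So}.

\subsection{Deformations and Hilbert schemes.}\label{sec_standard}

For a reduced scheme $X$ put $T^i(X)=\Ext^i(\Omega_X,\ccO_X)$ for $i=0,1$. If $X$ is projective, let $\delta(X)=\dim T^1(X)-\dim T^0(X)$, and let $\Def(X)$ be the base of its formal miniversal deformation.

Suppose that $X\subset\PP^r$ is embedded by a complete linear system and that $H^1(\ccO_X)$, $H^2(\ccO_X)$ and $H^1(\ccO_X(1))$ vanish, as they do for normal toric varieties. The Euler sequence gives $H^1(T_{\PP^r}|_X)=0$ and $h^0(T_{\PP^r}|_X)=r^2+2r$. So the germ of $\Hilb(\PP^r)$ at $X$ is smooth over $\Def(X)$, and
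\begin{equation}\label{tangent}
\dim T_{[X]}\Hilb(\PP^r)=r^2+2r+\delta(X).
\end{equation}
Isomorphic embedded deformations differ by a projective transformation.

We also use Rim's theorem \cite{Ri}. If a reductive group acts on $X$, then the ring of $\Def(X)$ can be written as $\CC[[T^1(X)]]/I$ with an invariant ideal $I$. Every equivariant formal deformation is induced by an equivariant map. Here $\CC[[T^1(X)]]$ is the ring of formal functions on $T^1(X)$.

\subsection{First order deformations of toric Fano varieties.}

Let $X$ be the toric variety of a reflexive polytope $P=\{u\in M_\RR:\rho(u)\ge-1\}$, where $\rho$ runs over the primitive generators of the rays. For a face $F$, let $X_F$ be the closed toric subvariety and $U_F$ the affine chart of the normal cone. Assume that every singular two-dimensional cone has type $A_1$, and call the corresponding faces \textbf{$A_1$-faces}. Assume also that every three-dimensional cone has at most four rays.

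List the faces of codimension three with four rays as $F_1,\dots,F_k$, in any order. Let $\eta_i$ be the linear relation among the rays of $F_i$, viewed as a vector indexed by all rays. A face $F'\subset F_i$ is \textbf{dependent in $F_i$} if $\eta_i$ lies in the span of those $\eta_j$ with $j<i$ and $F_j\supset F'$.

\begin{prop}\label{toric}
There is an $M$-graded exact sequence $0\to A\to T^1(X)\to B\to0$ with the following properties.
\begin{enumerate}
\item Let $a_i$ count the lattice points of $F_i$ that lie on no facet of $F_i$ except dependent ones. Then $\dim A\le\sum a_i$. If there are no dependent faces, then $A$ has a basis whose weights are the relative interior lattice points of the $F_i$.
\item The space $B$ is the image of $T^1(X)$ in $\bigoplus_ZT^1(U_Z)$, where $Z$ runs over the $A_1$-faces. If $Z$ has rays $\rho,\rho'$, then the weights of $T^1(U_Z)$ have multiplicity one and satisfy $\rho(u)=\rho'(u)=-2$.
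\item Suppose $U_F$ is the product of a torus and a hypersurface defined by a binomial of weight $\mu$. Then the image of $T^1(X)_u$ in $\bigoplus_{Z\supset F}T^1(U_Z)$ has dimension at most one. It is zero unless $\chi^{u+\mu}$ is regular on $U_F$.
\end{enumerate}
\end{prop}

\begin{prf}
Let $U$ be the union of the orbits of codimension at most two. Since $X$ is Cohen--Macaulay, restriction to $U$ does not change $\Ext^1(-,\ccO)$. The local-to-global sequence gives
\[
0\to H^1(U,T_U)\to T^1(X)\to\bigoplus_ZT^1(U_Z).
\]
Put $A=H^1(U,T_U)$. The module $T^1$ of a hypersurface is a quotient of its coordinate ring, shifted by the weight of the equation. This proves (2) and (3).

The reflexive hull $\widehat\Omega$ of $\Omega_X$ is maximal Cohen--Macaulay on the Gorenstein variety $U$, so $A=\Ext^1(\widehat\Omega,\ccO_X)$. By \cite[Thm.~8.1.4]{CLS} there is an exact sequence
\[
0\to\widehat\Omega\to M\otimes\ccO_X\to\bigoplus_\rho\ccO_{D_\rho}\to\ccC\to0,
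\]
which defines $\ccC$. We have $H^i(\ccO_X)=0$ for $i>0$. For $i\ge2$ the group $\Ext^i(\ccO_{D_\rho},\ccO_X)$ is dual to $H^{\dim X-i}(D_\rho,K_X|_{D_\rho})$, which vanishes because $-K_X$ is ample. Hence $A=\Ext^3(\ccC,\ccO_X)$.

Work on the chart of a vertex, and take a weight in the relative interior of the face of the weight cone corresponding to $F'$. In this weight $\ccC$ is dual to the space of relations among the rays of $F'$. Evaluation on $\eta_i$ defines a map $\ccC\to\ccO_{X_{F_i}}$. The common kernel of these maps is supported in codimension at least four, so it has no $\Ext^j(-,\ccO_X)$ for $j\le3$.

The image under $\eta_i$ of the kernel of $\eta_1,\dots,\eta_{i-1}$ is the ideal $\ccJ_i$ of the union of the $X_{F'}$ with $F'$ dependent in $F_i$. Let $\Delta_i$ be the reduced divisor of the dependent facets. Serre duality on $X$ and on $X_{F_i}$ gives
\[
\Ext^3(\ccJ_i,\ccO_X)=\Hom(\ccJ_i\otimes K_X,K_{X_{F_i}})
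=H^0\bigl(X_{F_i},K_{X_{F_i}}+\Delta_i-K_X\bigr).
\]
The weights of this space are the lattice points counted by $a_i$, which proves the inequality. If there are no dependent faces, then $\ccC\to\bigoplus\ccO_{X_{F_i}}$ is onto and induces an isomorphism on $\Ext^3$.
\end{prf}

\subsection{Conformal blocks.}\label{sec_blocks}

For $0\le\lambda\le d$, let $H_{\lambda,d}$ be the integrable $\widehat{\mathfrak{sl}}_2$-module of level $d$ and highest weight $\lambda$, graded by depth. Take a nodal curve with marked points $p_i$, at least one on each component, and with local coordinates at them. A \textbf{conformal block} is a functional on $\bigotimes H_{\lambda_i,d}$ invariant under $\mathfrak{sl}_2\otimes\ccO(C\setminus\vec p)$. Blocks are multiplied by restricting their tensor product along the Cartan embeddings $H_{\lambda+\lambda',d+d'}\subset H_{\lambda,d}\otimes H_{\lambda',d'}$. Auxiliary points of weight zero do not change the resulting algebra. For a line with three points it is a polynomial ring on the four blocks of level one. For these facts see \cite{Ma}.

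Each $H_{\lambda,d}$ has a nondegenerate bilinear form, unique up to scale, with $(x[k]v,w)=-(v,x[-k]w)$ for $x\in\mathfrak{sl}_2$. Different depths are orthogonal. We normalize the forms by restriction from $H_{1,1}^{\otimes\lambda}\otimes H_{0,1}^{\otimes(d-\lambda)}$, so that Cartan embeddings are isometries. Let $\gamma_{\lambda,d}(q)=\sum_k\gamma_kq^k$, where $\gamma_k$ is the tensor dual to the form in depth $k$.

The \textbf{sewing theorem} \cite[\S6]{TUY}, \cite[\S6]{Lo} says the following. Smooth each node $e$ formally by $zz'=q_e$. Take blocks on the normalization with equal weights $\lambda_e$ at the two points over $e$, and contract them with $\bigotimes_e\gamma_{\lambda_e,d}(q_e)$. This produces blocks on the smoothing. Starting from bases, for all choices of the $\lambda_e$, one obtains a basis of the module of blocks over $\CC[[q_e]]$.

\section{First order deformations of the models}\label{sec_models}

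\subsection{Lattice and polytope.}

A graph of type $(g,n)$ has $2g-2+n$ inner vertices, $3g-3+n$ inner edges and $n$ \textbf{petioles}, that is, edges ending in a leaf. Let $\ccE$ be the set of all edges. The edge adjacent to a loop is its \textbf{stem}. An inner vertex with two petioles is a \textbf{cherry}. We write $n_{\rm lo}$ and $n_{\rm ch}$ for the numbers of loops and cherries.

The lattice $M\subset\ZZ\ccE$ consists of labellings with an even sum at each inner vertex, loops being counted twice. A \textbf{network} is an element of $M$ with labels $0$ and $1$. The dual lattice $N$ lies in $\frac12\ZZ\ccE^\vee$.

\begin{defin}
The four \textbf{corners} at an inner vertex with half-edges $e,f,h$ are the forms $\frac12(\pm e^*\pm f^*\pm h^*)\in N$ with an odd number of minus signs. We put
\[
P=P(\ccG)=\{u\in M_\RR:\rho(u)\ge-1\text{ for every corner }\rho\}.
\]
\end{defin}

The semigroup $\tau(\ccG)\subset\ZZ\oplus M$ consists of the elements of degree $d$ on which the corners with one minus sign are nonnegative and the corners with three minus signs are at least $-d$. The model is $X(\ccG)=\Proj\CC[\tau(\ccG)]$. Subtracting $2\sum e$ from the degree four section of the cone gives $P$, so $X(\ccG)$ is the toric variety of $P$.

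Let $F$ be a nonempty face. A corner is \textbf{tight} if it equals $-1$ on $F$. The four corners at a vertex add up to zero, and any two add up to $\mp e^*$ for one of its half-edges $e$. So $|u_e|\le2$ on $P$. Moreover $u_e=\pm2$ exactly when those two corners are tight, and then $u_f=\mp u_h$. If this holds on $F$, we call $e$ \textbf{frozen}. An inner vertex has at most one tight corner and no frozen half-edge, or two tight corners and one frozen half-edge, or three of each. In the last case it is \textbf{fully frozen}.

Let $D$ be the set of frozen edges. Modulo the frozen coordinates, the tight corners at a vertex $v$ span at most a line. Let $W$ be the set of vertices where they do span a line, and let $\bar\rho_v$ generate it. The form $\bar\rho_v$ involves every unfrozen edge at $v$. An inner vertex with exactly one frozen half-edge $e$ belongs to $W$, unless it carries a loop and $u_e=-2$. The tight corners span the normal space of $F$, so
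\begin{equation}\label{codim}
\codim F=|D|+\rk\{\bar\rho_v:v\in W\}.
\end{equation}

\begin{lem}[compare \cite{LO}]\label{reflexive}
The polytope $P$ is reflexive, and each of its vertices corresponds to an element of $\tau(\ccG)$ of degree two.
\end{lem}
\begin{prf}
At a vertex $u$ of $P$ there are at most $|W|$ unfrozen edges, by \eqref{codim}. Each element of $W$ has at least two unfrozen half-edges. Hence the unfrozen edges form disjoint cycles, along which $u$ is determined by homogeneous equations $u_f=\pm u_h$. So $u$ vanishes on them. The labels $(u_e+2)/2$ are therefore integers with even sums at all inner vertices.
\end{prf}

\subsection{Faces of small codimension.}

In this subsection $\ccG$ has at least three inner vertices. This covers the large types and the types $(2,1)$ and $(3,0)$.

For an edge $e$ that is not a loop, let $F_e^\pm=P\cap\{u_e=\pm2\}$. This face contains the point $\pm2e$, so its only tight corners are two at each inner end of $e$. We call it \textbf{pendant} if $e$ is a petiole, or if $e$ is a stem and the sign is minus. Otherwise we call it \textbf{square}.

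A face of codimension three is \textbf{ordinary} in either of two cases:
\begin{itemize}
\item it has no frozen edge and exactly three tight corners;
\item it is cut from a pendant face $F_e^\pm$ by exactly one further tight corner $\rho''$, which either lies at a vertex not on $e$, or equals $\pm\ell^*-\frac12e^*$ for a loop $\ell$ with stem $e$.
\end{itemize}
The normal cone of an ordinary face is simplicial.

There are three graphs of type $(2,1)$:
\begin{itemize}
\item $\Gamma^1_2$ has edges $a,b$ joining $v$ to $w$, edges $c=vz$ and $c'=wz$, and a petiole $l$ at $z$;
\item $\Gamma^2_2$ is a chain formed by a loop, its stem $e$, a double edge $a,b$ and a petiole $l$;
\item $\Gamma^3_2$ is a tripod with edges $e,e',l$ and loops at the ends of $e$ and $e'$.
\end{itemize}
Attaching a loop at the leaf gives the three graphs $\Gamma^i_3$ of type $(3,0)$ that have loops. The \textbf{special} faces of $\Gamma^1_g$ are the four faces cut from $F_l^-$ by a corner at $v$. The special face of $\Gamma^2_g$ or $\Gamma^3_g$ is $F_e^-\cap F_l^-$. No other graph has special faces.

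\begin{lem}\label{faces}
\begin{enumerate}
\item Unless $\ccG$ is a loopless graph of type $(3,0)$, every face of codimension three is square, ordinary or special.
\item Pendant faces have codimension two. The singular two-dimensional cones are those of $F_e^-$ for stems $e$, and of $F_l^\pm$ for the petiole $l$ when $n=1$. They have type $A_1$. The chart of an ordinary facet of such a face is the product of an $A_1$ surface, a line corresponding to $\rho''$, and a torus.
\item A square face has codimension three and four rays, with a relation $\rho_1+\rho_2=\rho_3+\rho_4$. The relations of the square faces through any point are linearly independent. If $\ccG$ has no loops and $e$ lies in a network, the chart of a square face $F_e^\pm$ is the product of $\{xy=zw\}$ and a torus.
\item Every corner, apart from the two corners $\frac12e^*$ at a loop with stem $e$, defines a facet on which no other corner is tight.
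\end{enumerate}
\end{lem}

\begin{prf}
Let $\codim F\le3$. First suppose that the $\bar\rho_v$ are independent, so that $\codim F=|D|+|W|$.

If $D$ is empty, the tight corners are independent and lie at distinct vertices. If $D$ is nonempty and no vertex is fully frozen, then the frozen edges are disjoint and each has an end in $W$. So $|D|=1$, and $F$ is pendant, square or ordinary.

If a vertex with a loop is fully frozen, its stem has label $-2$. The other end of the stem cannot be fully frozen, since that would give $|D|\ge4$. It therefore lies in $W$, and $F$ is ordinary. If a vertex without a loop is fully frozen, then $|D|=3$ and $W$ is empty. Its neighbours are then leaves or carry loops, and $F$ is the special face of $\Gamma^3_g$.

Now suppose that $S\subset W$ indexes a minimal dependent set. Every unfrozen edge at a vertex of $S$ must join it to another vertex of $S$. If $|S|=2$, then $S$ spans a double edge and its two remaining edges are frozen. If $|S|=3$, an odd number of its nine half-edges are frozen. In all cases $|D|+|S|-1\ge3$, so equality holds. If $|S|=4$, then $D$ is empty and $\ccG$ is loopless of type $(3,0)$. Otherwise $W=S$, since a further vertex would raise the rank. Thus every edge leaving $S$ is a petiole or a stem with label $-2$.

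For $|S|=2$, dependence forces equal labels on the two frozen edges, and $F$ is the special face of $\Gamma^2_g$. For $|S|=3$ the graph is $\Gamma^1_g$, and the tight corners at $v$ and $w$ become proportional after substituting $u_{c'}=\pm u_c$. If $u_l=2$, they would be opposite, and could not both equal $-1$. So $u_l=-2$ and $F$ is special. This proves (1) and the assertions about codimension.

By Lemma~\ref{reflexive}, a cone with rays $\rho,\rho'$ has type $A_{k-1}$, where $k$ is the divisibility of $\rho-\rho'$ in $N$. For corners at distinct vertices, some edge joins one of these vertices to a third. Then $\rho-\rho'$ has a coefficient $\pm\frac12$ and is primitive. For a pendant face $F_e^\pm$ we have $\rho-\rho'=\pm f^*\pm h^*$ with $f\ne h$. So $k\le2$, with equality exactly when $\frac12e^*\in N$, that is, when no network contains $e$. This happens for stems, and for petioles when $n=1$.

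To split the chart of an ordinary facet we need $u\in M$ with $\rho(u)=\rho'(u)=0$ and $\rho''(u)=1$. If $\rho''$ lies at a vertex not on $e$, subtract a lattice point of the facet from $\pm2e$. Otherwise take $\pm\ell$. This proves (2).

In (3), the corners $\rho_1,\rho_2$ lie at one end of $e$ and $\rho_3,\rho_4$ at the other. Different frozen edges at a vertex use different pairs from at most three corners. The indicator vectors of these pairs are independent, and so the relations are independent. For the last claim, let $\alpha e^*+\beta\rho_1+\beta'\rho_3\in N$. Each end of $e$ has an edge missing the other end, so $\beta,\beta'\in\ZZ$. Evaluation on a network through $e$ gives $\alpha\in\ZZ$. Thus the cone is the cone over a unit square.

Finally, each corner in (4) is a ray of a pendant or square face. The classification above shows that a facet has just one tight corner.
\end{prf}

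\begin{lem}\label{points}
\begin{enumerate}
\item The group $\Aut^\circ X(\ccG)$ is reductive of dimension $|\ccE|+4n_{\rm ch}+2n_{\rm lo}$. Its roots are $\pm f\pm h$ for the petioles $f,h$ of a cherry, and $\pm\ell$ for a loop $\ell$.
\item The only relative interior lattice point of a square face $F_e^\pm$ is $\pm2e$, unless $e$ ends in a cherry with petioles $f,h$. In that case the points are $\pm2e+k(f\mp h)$ with $|k|\le1$.
\item Suppose all facets of an $A_1$-face $Z=F_e^\pm$ are ordinary. The only possible weight of the image of $T^1(X(\ccG))$ in $T^1(U_Z)$ is $\pm4e$ if $e$ is a petiole. If $e$ is the stem of $\ell$, the possible weights are $-4e+k\ell$ with $|k|\le2$.
\end{enumerate}
\end{lem}

\begin{prf}
Suppose a lattice point of $P$ has no tight corner at $v$. The four corners there are nonnegative and add up to zero, so the point vanishes on all edges at $v$.

The roots of the automorphism group are the relative interior lattice points of the facets, and the group is reductive when this set is symmetric \cite{De}. By Lemma~\ref{faces}(4), a root is supported on the petioles or the loop at a single vertex and has one tight corner. This gives (1).

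In (2), the two other edges at an end of $e$ have labels $k$ and $\mp k$ with $|k|\le1$. A loop has label zero. If $k\ne0$, neither edge meets a third inner vertex. If one of them went to the other end of $e$, the same would hold at that end, leaving only two inner vertices. So both are petioles.

In (3), write the weight as $u=\pm4e+u'$ with $u'$ parallel to $Z$. The hypersurface charts in Lemma~\ref{faces}(2) give $\rho''(u)\ge0$ for every facet of $Z$. For a petiole, this says that all inner facet normals of $Z$ are nonnegative on $u'$, so $u'=0$. For a stem, $Z$ is the product of the segment $|u_\ell|\le2$ and another polytope. The same argument gives $u'=k\ell$, and the two remaining facets give $2\pm k\ge0$.
\end{prf}

\subsection{Large types.}

\begin{prop}\label{large}
Let $\ccG$ have large type. Then $A$ has a basis whose weights are the points in Lemma~\ref{points}(2). The weights of $B$ have multiplicity one and are among those in Lemma~\ref{points}(3). Moreover $\delta(X(\ccG))\le\delta_{g,n}$.
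\end{prop}
\begin{prf}
There are no special faces, so Proposition~\ref{toric} applies with no dependent faces. There are $2(3g-3+n)-3n_{\rm lo}$ square faces, and therefore
\[
\dim A=2(3g-3+n)-3n_{\rm lo}+4n_{\rm ch}.
\]
Also $\dim B\le5n_{\rm lo}$ for $n\ne1$, and $\dim B\le5n_{\rm lo}+2$ for $n=1$. It remains to subtract $\dim T^0=3g-3+2n+4n_{\rm ch}+2n_{\rm lo}$.
\end{prf}

\subsection{Small types.}

\begin{prop}\label{six}
For $i=1,2,3$ we have $\delta(X(\Gamma^i_2))\le69$ and $\delta(X(\Gamma^i_3))\le266$.
\end{prop}
\begin{prf}
We will establish the following table. Its last row is Lemma~\ref{points}(1).
\[
\begin{array}{|l|ccc|ccc|}\hline
&\Gamma^1_2&\Gamma^2_2&\Gamma^3_2&\Gamma^1_3&\Gamma^2_3&\Gamma^3_3\\\hline
\dim A\le&38&20&2&99&51&3\\
\dim B\le&36&56&76&175&225&275\\
\dim T^0&5&7&9&8&10&12\\\hline
\end{array}
\]

\emph{Step 1. The special charts.} In each row below, $\nu_1,\nu_2,\nu_3$ is a basis of the saturated sublattice of $N$ spanned by the cone. This is checked by evaluating on doubled edges. In the first row $\rho_v,\rho_w$ are the tight corners at $v,w$.
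\[
\begin{array}{|c|c|c|c|c|}\hline
&\nu_1,\nu_2,\nu_3&\text{rays}&\text{equation}&\mu\\\hline
\Gamma^1_g&\frac12l^*,\ \rho_v,\ \rho_w-\rho_v&\nu_1\pm\nu_3,\ \nu_2,\ \nu_2+\nu_3&xy=z^2w&(2,1,0)\\
\Gamma^2_g&\frac12e^*,\ \frac12l^*,\ \frac12(a^*-b^*)&\nu_1\pm\nu_3,\ \nu_2\pm\nu_3&xy=z^2w^2&(2,2,0)\\
\Gamma^3_g&\frac12e^*,\ \frac12e'^*,\ \frac12l^*&\nu_1+\nu_2+\nu_3-2\nu_j&xyz=w^2&(2,2,2)\\\hline
\end{array}
\]
So all parts of Proposition~\ref{toric} apply. Each square face has one relative interior lattice point. For $g=2$, the face $F_l^+$ has only ordinary facets and contributes at most $1$ to $\dim B$.

\emph{Step 2. The graphs $\Gamma^1_g$.} Here $F_l^-=\Delta\times[-2,2]^{g-2}$, where $\Delta$ is four times the standard tetrahedron. The facets of $\Delta$ give the special faces. A weight along $F_l^-$ satisfies $\rho_v(u)\ge-1$ for the four corners at $v$, and $|u_\ell|\le2$ if there is a loop. This leaves $35\cdot5^{g-2}$ weights, and gives the bounds for $B$.

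For $A$, list the special faces first. None has a dependent facet, since each facet lies in at most two of them and their relations are not proportional. They contribute $4\cdot3\cdot3^{g-2}$. Then list the $6+g$ square faces, with $F_c^\pm$ before $F_{c'}^\pm$. By Lemma~\ref{faces}(3), a dependent facet of a square face must lie in a special face. So it is the intersection of that square face with $F_l^-$, and it comes from an edge of $\Delta$.

The facet $F_c^\pm\cap F_l^-$ is not dependent in $F_c^\pm$. Indeed, the two earlier relations there involve different corners at $w$, while the relation of $F_c^\pm$ involves none. Only the six faces of $a,b,c'$ remain, and each gains at most $3\cdot3^{g-2}$ points. Thus $\dim A\le6+g+30\cdot3^{g-2}$.

\emph{Step 3. The graphs $\Gamma^2_g$ and $\Gamma^3_g$.} The special face is a cube $[-2,2]^g$, with one coordinate for each cycle. For $\Gamma^3_g$ its cone is simplicial, so only the $g$ square faces contribute to $A$. For $\Gamma^2_g$, list the $3+g$ square faces before the special face. A facet of the cube on which a loop is frozen lies in no square face, so it is not dependent. Thus $\dim A\le3+g+5\cdot3^{g-1}$.

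Let $Z=F_f^-$ be pendant. On $Z$ the other stems and petioles share one label $y$. There are $p$ cycle coordinates $x_j$ besides that of the loop with stem $f$, where $p=g-1$ if $f$ is a stem and $p=2$ otherwise. Then $Z$ is the pyramid
\[
y\ge-2,\qquad |x_j|\le1-y/2\quad(j=1,\dots,p),
\]
multiplied by $[-2,2]$ if $f$ is a stem. The facet $y=-2$ is special and the others are ordinary. So a weight along $Z$ has $y=-2k$ with $k\le2$ and $|x_j|\le k$, and at most five values of the remaining loop coordinate.

This gives $1+3^p+5^p$ weights, multiplied by $5$ for a stem. The number is $45$ for a stem with $g=2$, it is $35$ for a petiole, and it is $175$ for $g=3$. The $5^g$ weights with $k=2$ are the same for all these faces $Z$, and they count only once by Proposition~\ref{toric}(3). The bounds for $\Gamma^2_2,\Gamma^3_2,\Gamma^2_3,\Gamma^3_3$ are therefore
\[
45+35-25+1,\qquad 90+35-50+1,\qquad 350-125,\qquad 525-250.\qedhere
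\]
\end{prf}

\begin{prop}\label{ci}
The models of all other graphs of small type are unobstructed. For each small type except $(2,1)$, some model is a complete intersection of the kind listed in Theorem B, and all its deformations are of that kind.
\end{prop}
\begin{prf}
In type $(1,1)$ the model is $\PP(1,1,2)$, a quadric cone in $\PP^3$, and Section~\ref{sec_standard} applies. We show that the other rings $R=\CC[\tau(\ccG)]$ are complete intersections.

The following presentations are in \cite{Bu}. The tripod and the theta graph give $\PP^3$, and the four-leaf tree gives two quadrics in $\PP^7$. In type $(1,2)$ the graph with a loop gives a quadric and a quartic in $\PP(1^4,2^3)$. The graph with a double edge gives $x_1x_2y_1y_2=z_1z_2$ in $\PP(1^4,2^2)$. The petiole labels of $x_i,y_i,z_1,z_2$ are $(0,0),(1,1),(2,0),(0,2)$.

Gluing two copies of the graph of type $(1,1)$ gives the dumbbell, whose model is defined by a $2\times2$ determinant in $\PP(1^4,2)$. Gluing two copies of the double edge graph gives one of the two loopless graphs of type $(3,0)$. Its ring has generators $x_ix_j'$, $y_iy_j'$ and $z_iz_i'$. The relations are two determinants and a quartic expressing $z_1z_1'z_2z_2'$. Its Hilbert series is $(1-t^4)/(1-t)^8$.

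The last graph is $K_4$. Its eight networks span a lattice of rank seven in $\ZZ\oplus M$. They satisfy one quartic relation, with the four triangles on one side, and the three quadrilaterals and the empty network on the other. They generate $R$, because the Hilbert series depends only on the type \cite{Bu}.

In all these presentations the elements of degree one have no common zero on an open set $U\subset X$ whose complement is empty or has codimension at least three. Since $R$ is Cohen--Macaulay, $H^1(U,\ccO(k))=0$ for all $k$. Let $X'$ be an infinitesimal deformation of $X$. The line bundle $\ccO(4)$ extends to $X'$, as $H^2(\ccO_X)=0$. Its root $\ccO_U(1)$ extends over $U$, because the kernel of $\ccO_{X'}^*\to\ccO_X^*$ is uniquely divisible. The sections over $U$ of the powers of this root form a flat graded deformation of $R$ whose $\Proj$ is $X'$. So $X'$ is obtained by perturbing the equations, and it lifts to all orders.
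\end{prf}

\section{Flat families}\label{sec_families}

\subsection{Sewing with two parameters.}

Let $\ccG$ be any graph. Put $\Lambda=\CC[[s_e,t_e]]$, with $e$ running over the inner edges. Give $s_e$ the weight $2e$ and $t_e$ the weight $-2e$.

\begin{prop}\label{family}
There is a graded $\Lambda$-algebra $\ccR(\ccG)$ with a basis $\theta_\omega$, $\omega\in\tau(\ccG)$, and multiplication
\begin{equation}\label{product}
\theta_\omega\theta_{\omega'}=\sum_{i,j}\beta^{ij}_{\omega\omega'}\,s^it^j\,\theta_{\omega+\omega'-2i+2j},
\qquad\beta^{00}_{\omega\omega'}=1.
\end{equation}
Here $i,j$ are nonnegative integer labellings of the inner edges. The special fiber is $\CC[\tau(\ccG)]$. After a field extension, the generic fiber is the algebra of conformal blocks of the generic $n$-pointed curve of genus $g$.
\end{prop}

\begin{prf}
For each inner vertex take a line with three points for its half-edges, and one auxiliary point of weight zero. At each of the three points use a global coordinate on the line that takes the values $1,\infty$ at the other two. Glue the lines along the inner edges and smooth the nodes with parameters $q_e$. After forgetting the auxiliary points, this is the versal deformation of the stable curve with dual graph $\ccG$.

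At each vertex, $\omega\in\tau(\ccG)$ determines a monomial in the four blocks of level one. Sewing these monomials, with any orientation of the edges, gives a basis $\vartheta_\omega$ of the algebra of blocks over $\CC[[q_e]]$.

Let $\alpha_1$ and $\alpha_0$ be the finite and the affine simple root. Complete reducibility gives an orthogonal decomposition
\[
H_{\lambda,d}\otimes H_{\lambda',d'}=\bigoplus_{i,j\ge0}E_{ij}\otimes H_{\lambda+\lambda'-2i+2j,\,d+d'}.
\]
Here $E_{ij}$ is the finite-dimensional space of highest weight vectors lying $i\alpha_1+j\alpha_0$ below the top weight. They have depth $j$. Hence
\[
\gamma_{\lambda,d}(q)\otimes\gamma_{\lambda',d'}(q)
=\sum_{i,j}q^j\,\kappa_{ij}\otimes\gamma_{\lambda+\lambda'-2i+2j,\,d+d'}(q)
\]
with nondegenerate tensors $\kappa_{ij}\in E_{ij}\otimes E_{ij}$.

Substitute this in $\vartheta_\omega\vartheta_{\omega'}$ at each inner edge. At a vertex, the tensor product of two blocks restricts to a block on every summand. Spaces of three-point blocks have dimension at most one, so the restriction is the chosen monomial times a functional on the spaces $E_{ij}$. Call it the \textbf{vertex functional}. Contracting the vertex functionals with the tensors $\kappa_{ij}$ gives numbers $\beta^{ij}_{\omega\omega'}$ such that
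\[
\vartheta_\omega\vartheta_{\omega'}=\sum\beta^{ij}_{\omega\omega'}\,q^j\,\vartheta_{\omega+\omega'-2i+2j}.
\]
Our normalizations give $\beta^{00}=1$. Now put $q_e=s_et_e$ and $\theta_\omega=\prod_es_e^{\omega_e/2}\,\vartheta_\omega$, over an algebraic closure of the fraction field of $\Lambda$. These elements satisfy \eqref{product}, so their $\Lambda$-span is the required algebra.
\end{prf}

For $n\ne1$ put $\ccX(\ccG)=\Proj\ccR(\ccG)$. For $n=1$ we use a larger family. Attach two new petioles at the leaf to get a graph $\ccG^+$ of type $(g,2)$, in which the old petiole $l$ is an inner edge. Let $\ccX(\ccG)$ be the $\Proj$ of the subalgebra of $\ccR(\ccG^+)$ in which both new petioles have label $d/2$ in degree $d$. The new vertex only requires $\omega_l$ to be even and between $0$ and $d$, which is automatic. So the special fiber is again $X(\ccG)$, while the generic fiber is $Y^+$ of the generic two-pointed curve. In this case $\Lambda$ also has the variables $s_l,t_l$.

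\subsection{Key example.}

Let $\ccG$ be the four-leaf tree with inner edge $e$. Write $x_{ik}$, $i,k\in\{1,2\}$, for the basis elements of the four networks containing $e$. The indices record which petiole is used at each end. Write $y_{ik}$ for the four networks avoiding $e$, with indices recording whether each cherry is used. Let $\theta_0$ and $\theta_2$ be the basis elements of degree two with label $1$ on all petioles, and label $0$ or $2$ on $e$.

\begin{lem}\label{quartet}
There are nonzero constants $\beta,\beta'$ such that
\[
x_{11}x_{22}-x_{12}x_{21}\equiv\beta s_e\theta_0\pmod{t_e},\qquad
y_{11}y_{22}-y_{12}y_{21}\equiv\beta't_e\theta_2\pmod{s_e}.
\]
\end{lem}
\begin{prf}
The leading terms cancel. The only other terms come from $E_{10}$ in the first case and from $E_{01}$ in the second. These spaces are spanned by
\[
\xi=v_+\otimes v_--v_-\otimes v_+\in H_{1,1}^{\otimes2},\qquad
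\xi'=E[-1]v_0\otimes v_0-v_0\otimes E[-1]v_0\in H_{0,1}^{\otimes2}.
\]
Here $v_\pm$ is the standard basis of $\CC^2$, $v_0$ is the vacuum, and $E\in\mathfrak{sl}_2$ is the raising operator. In each difference the two products are related by exchanging the factors at one end of $e$. Since $\xi$ and $\xi'$ are skew, this changes the sign of the coefficient. So it is enough to see that the vertex functionals do not vanish on $\xi$ and $\xi'$.

Evaluate on depth zero vectors $v,w\in\CC^2$ at the two petioles. On such vectors, the block of a path is a nonzero multiple of the determinant. Up to a nonzero factor, the value on $\xi$ is
\[
\det(v_+,v)\det(v_-,w)-\det(v_-,v)\det(v_+,w)=\det(v,w).
\]
For $\xi'$, place $e$ and the two petioles at $z=0,1,\infty$, and use invariance under $E\otimes z^{-1}$. The block of the empty network vanishes on $E[-1]v_0\otimes v_0\otimes v_0$. The block of the path through the cherry takes the value $-\det(Ev,w)$ on $E[-1]v_0\otimes v\otimes w$. So neither functional is zero.
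\end{prf}

\subsection{General case.}

Call a graph \textbf{good} if it has large type, has no loops, and every inner edge lies in a network. Every large type has a good graph. For $g=0$ take any tree, and for $g=1$ a polygon with $n$ legs. For $g\ge2$ attach $n$ petioles to the edges of a bridgeless graph of type $(g,0)$.

\begin{lem}\label{axes}
Let $\ccG$ be good. The family $\ccX(\ccG)$ is nontrivial along each coordinate axis. Along the axes of inner edges of $\ccG$ it is nontrivial to first order.
\end{lem}
\begin{prf}
Restrict to the $s_e$-axis. Only the two ends of $e$ contribute to the coefficients in \eqref{product}. The algebra is therefore a subalgebra of the tensor product of the four-leaf algebra with polynomial rings for the other vertices. If $\omega_e=0$, then $\theta_\omega\theta_{\omega'}=\theta_{\omega+\omega'}$, because $E_{i0}=0$ for $i>0$. Inverting these elements and taking degree zero gives the induced deformation of the chart of $F_e^-$.

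Suppose $e$ is an inner edge of $\ccG$. By Lemma~\ref{faces}(3), this chart is $\{xy=zw\}$ times a torus. Its four coordinates lift to the $x_{ik}$ multiplied by invertible monomials. By Lemma~\ref{quartet} the deformation is $xy-zw=s_e\epsilon$, where $\epsilon$ is a unit. This is nontrivial to first order.

Suppose $n=1$ and $e=l$. The chart is $\{xy=z^2\}$ times a torus. Let the first index of $x_{ik}$ refer to the new petioles. Then $x,y,z$ lift to $x_{11}x_{21}$, $x_{12}x_{22}$ and $x_{11}x_{22}$, multiplied by invertible monomials. The deformation is $xy=z(z-s_l\epsilon)$ with a unit $\epsilon$. Completing the square shows that it is nontrivial to second order.

On the $t_e$-axis we have $E_{0j}=0$ for $j>0$ whenever $\omega_e=\deg\omega$. The same argument then applies to $F_e^+$ and the $y_{ik}$.
\end{prf}

\begin{thm}\label{versal}
Let $\ccG$ be good and $X=X(\ccG)$. Let $\varphi:\CC[[T^1(X)]]\to\Lambda$ be a torus equivariant map inducing $\ccX(\ccG)$. Then $\ker\varphi$ contains no nonzero $\Aut^\circ X$-invariant ideal. In particular $X$ is unobstructed. Moreover $\delta(X)=\delta_{g,n}$. If $n\ne1$ and $\ccG$ has no cherries, then $\ccX(\ccG)$ is miniversal.
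\end{thm}

\begin{prf}
Suppose $n\ne1$. Then $B=0$, and the count in Proposition~\ref{large} gives $\delta(X)=3g-3$. By Lemma~\ref{axes}, the Kodaira--Spencer map is an isomorphism onto the sum $V_0$ of the weight spaces $T^1(X)_{\pm2e}$. Without cherries, $V_0=T^1(X)$.

For a cherry and a choice of sign, consider the three weights $\pm2e+k(f\mp h)$. They form a string for the root $f\mp h$. So their weight spaces form the adjoint representation of the corresponding $SL_2$. All other strings for this root have length one, so this $SL_2$ acts trivially on the other weight spaces. The translates of the zero weight line are dense in the adjoint representation. Hence $\Aut^\circ X\cdot V_0$ is dense in $T^1(X)$.

The lowest degree form of any element of $\ker\varphi$ vanishes on $V_0$. If the element lies in an invariant ideal contained in $\ker\varphi$, this form vanishes on $\Aut^\circ X\cdot V_0$. So the ideal is zero.

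Suppose $n=1$. By Proposition~\ref{large}, the weights of $T^1(X)$ have multiplicity one. They are $\pm2e$ for the inner edges, and possibly $\pm4l$. By equivariance, $\varphi$ sends the corresponding coordinates to $s_e,t_e,s_l^2,t_l^2$, each multiplied by a power series in the products $s_ft_f$. On each axis all but at most one of these images vanish. By Lemma~\ref{axes}, both weights $\pm4l$ occur and all these power series are units. Thus $\varphi$ is a finite map between power series rings of the same dimension $2(3g-1)$, so it is injective. Since $\dim T^0(X)=3g-1$, we get $\delta(X)=3g-1$.

In both cases the ideal of $\Def(X)$ is invariant and lies in $\ker\varphi$, so it is zero.
\end{prf}

\section{Hilbert schemes of the models}\label{sec_hilb}

\subsection{Embedding in a projective space.}

\begin{prf}[Proof of Theorem B]
Choose $m$ divisible by four such that the $m$-th Veronese ring of every model of type $(g,n)$ is generated in degree one. By Nakayama's lemma, each family $\ccX(\ccG)$ embeds in $\PP^r_\Lambda$. After a field extension its generic fiber is $Y$ of the generic pointed curve, or $Y^+$ if $n=1$. Let $\ccH_{g,n}\subset\Hilb(\PP^r)$ be the closure of the projective translates of this generic fiber. It is irreducible, independent of $\ccG$, and contains every model of type $(g,n)$. Let $\ccH$ be an irreducible component containing it.

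\emph{Step 1. Large types.} Let $X$ be the model of a good graph. By Theorem~\ref{versal} and \eqref{tangent}, it is a smooth point, and $\dim\ccH=r^2+2r+\delta_{g,n}$. Since $\ccH_{g,n}$ is invariant under projective transformations, its germ at $X$ is the preimage of a closed subscheme of $\Def(X)$. The ideal of this subscheme is $\Aut^\circ X$-invariant and lies in $\ker\varphi$. So it is zero, and $\ccH=\ccH_{g,n}$.

For any other graph of this type, Proposition~\ref{large} and \eqref{tangent} give
\[
\dim T_{[X(\ccG)]}\Hilb(\PP^r)\le\dim\ccH.
\]
As $X(\ccG)$ lies on $\ccH$, it is a smooth point of the Hilbert scheme. Hence it is unobstructed.

\emph{Step 2. Small types other than $(2,1)$.} Proposition~\ref{ci} gives a smooth point of $\ccH$ and identifies the generic member. The value of $\delta_{g,n}$ is the number of parameters of the equations minus the dimension of the ambient automorphism group. In the order of the table it is $329-63$, $57-39$, $68-63$, $9-15$ and $0-15$. The only models not covered by Proposition~\ref{ci} are those of the $\Gamma^i_3$. They are smooth points by Proposition~\ref{six} and the comparison in Step 1.

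\emph{Step 3. Type $(2,1)$.} Cut an edge $e$ of $K_4$ to get a graph of type $(2,2)$. In its algebra $\ccR$, take the subalgebra in which both petioles have label $d/2$. The generic fiber is $Y^+$, so the special fiber $X_0$ lies on $\ccH_{2,1}$.

The ring of $X_0$ is the part of $\CC[\tau(K_4)]$ with $\omega_e=d/2$. Four of the eight networks of $K_4$ contain $e$, and each monomial of the quartic relation contains two of them. So $X_0$ is a divisor of bidegree $(2,2)$ in $Q=\PP^3\times\PP^3$. By the K\"unneth formula $T_Q(-2,-2)$ has no cohomology. Hence $H^1(T_Q|_{X_0})=0$ and $h^0(T_Q|_{X_0})=30$. All deformations of $X_0$ are therefore divisors in $Q$, they are unobstructed, and $\delta(X_0)=99-30=69$. We conclude by Proposition~\ref{six} as before.
\end{prf}

\begin{cor}
For every graph of large type, $\Def X(\ccG)$ is smooth of dimension
\[
2(3g-3+n)+4n_{\rm ch}+2n_{\rm lo},
\]
increased by $2$ when $n=1$. The model of a graph without leaves is smoothable if and only if $g\le3$.
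\end{cor}
\begin{prf}
The first claim follows from Theorem B and Lemma~\ref{points}(1). For the second, the generic member is smooth for $g\le3$. For $g\ge4$ it is $Y(C)$, which is singular \cite{NR69}.
\end{prf}

\subsection{Embedding in $\PP_{g,n}$.}

We recall the embedding from \cite{Bu}. Cut $g$ edges of $\ccG$ to get a tree $\ccT$, and label its leaves so that the new ones form $g$ prescribed pairs. The networks of $\ccT$ give coordinates $x_\kappa$ and an embedding $X(\ccT)\subset\PP=\PP^{2^{n+2g-1}-1}$. Let $\pi:M(\ccT)\to\ZZ^g$ record the differences of the labels in each pair. It defines an action of $\TT=(\CC^*)^g$, and
\[
X(\ccG)=X(\ccT)\git\TT\subset\PP\git\TT=\PP_{g,n}.
\]
We prove Theorem A for all choices of cuts and labels at once.

\begin{prf}[Proof of Theorem A]
Taking $\TT$-invariants preserves flatness and commutes with base change. It therefore gives a morphism
\[
\psi:\Hilb(\PP)^\TT\to\Hilb(\PP_{g,n}).
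\]
By Proposition~\ref{family}, the generic fibers of the families $\ccX(\ccT)\subset\PP_\Lambda$ agree up to field extension and rescaling of the $x_\kappa$. So, as in \cite{SX}, all the $X(\ccT)$ lie in one irreducible subset of $\Hilb(\PP)^\TT$. Its image contains all the $X(\ccG)$. It remains to prove smoothness.

Suppose $\ccG$ has at most two inner vertices. Then $X(\ccT)$ is $\PP$, or is cut out by a regular sequence of two invariant quadrics. In the latter case these form a regular sequence in the invariant ring too. By Lemma~\ref{reflexive}, $\ccO(2)$ is invertible near $X(\ccG)$. So $X(\ccG)$ is regularly embedded with normal bundle $\ccO(2)^{\oplus2}$. This bundle has no $H^1$, and the point is smooth.

Now suppose there are at least three inner vertices. By Theorem B and Section~\ref{sec_standard}, $\Hilb(\PP)$ is smooth at $X(\ccT)$, and hence so is the fixed scheme. If a map from a smooth germ is surjective on tangent spaces, its target is smooth. So it suffices to lift every section $\sigma$ of the normal sheaf of $X(\ccG)$ to an invariant section of the normal sheaf $\ccN$ of $X(\ccT)$.

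Let $\PP^\circ\subset\PP$ be the open set of stable points whose stabilizer is the kernel of the action. On $\PP^\circ$ the quotient map is a principal bundle, so $\sigma$ lifts over $X(\ccT)\cap\PP^\circ$. This set contains the big torus. It also contains the divisorial orbit of each corner $\rho$ in Lemma~\ref{faces}(4) for $\ccG$. Indeed, $\ker\pi$ meets the relative interior of the corresponding facet of $P(\ccT)$. Moreover $\rho$ takes the value $-1$ on $M(\ccG)=\ker\pi$, so $\pi(\rho^\perp\cap M(\ccT))=\pi(M(\ccT))$. These two facts give stability and the required stabilizer.

The sheaf $\ccN$ is reflexive. So we only need to extend the lift across the two remaining divisors for each loop. Let $e$ be the stem of the loop, and let $\CC^*\subset\TT$ be the factor belonging to the loop. The open set of $\PP$ where $x_\kappa\ne0$ for all networks avoiding $e$ meets $X(\ccT)$ in the chart of $F_e^-$. This chart is $\{xy=zw\}$ times a torus. Its rays are the two missing corners $\rho_1,\rho_2$, and two corners $\rho_3,\rho_4$ at the other end of $e$. The $\CC^*$-weight of $\chi^u$ is $\rho_1(u)-\rho_2(u)$.

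The ideal of this chart is generated by functions of $\CC^*$-weights $0$ and $\pm1$. Namely, take the relations among the invertible coordinates, the relations expressing each other coordinate as a unit times one of $x,y,z,w$, and $xy-zw$. For such a generator $f$, the function $\sigma(f)$ has the same weight and is regular along the divisors of $\rho_3$ and $\rho_4$. Each of its monomials $\chi^u$ therefore satisfies
\[
|\rho_1(u)-\rho_2(u)|\le1,\qquad\rho_1(u)+\rho_2(u)=\rho_3(u)+\rho_4(u)\ge0.
\]
These force the integers $\rho_1(u)$ and $\rho_2(u)$ to be nonnegative. So $\sigma(f)$ is regular, and the lift extends to $X(\ccT)$. Its image under $d\psi$ agrees with $\sigma$ on a dense open set, and hence everywhere.
\end{prf}

\begin{rmk}\label{missed}
Let $\ccG$ be good with $g\ge1$. By this proof, the first order deformations of $X(\ccG)$ inside $\PP_{g,n}$ come from $T^1(X(\ccT))^\TT$. Every weight of that space involves an inner edge of $\ccT$. So the $2g$ directions of weights $\pm2e$, for the cut edges $e$, are not realized in $\PP_{g,n}$. By Theorem B they are nevertheless unobstructed.
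\end{rmk}

\end{document}
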